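\documentclass[11pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cyl}{cyl}
\newcommand{\eps}{\varepsilon}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\SS{\mathbb{S}}
\def\HH{\mathbb{H}}
\def\H{\mathcal{H}}
\def\v{\vec{v}}

\title{\huge A short proof of the existence and continuity of the flow constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
Give the edges of $\ZZ^d$ i.i.d.\ capacities whose law $G$ on $[0,+\infty]$ satisfies $G(\{+\infty\})<p_c(d)$. Rossignol and Th\'eret proved that the rescaled maximal flow through a flat cylinder converges almost surely to a finite constant, and that this constant is a continuous function of $G$, uniformly in the direction. We derive both theorems from a single inequality, which compares the maximal flows for two close families of capacities. Its proof applies one lattice animal estimate twice. No subadditive process has to be built, and Zhang's theorem on the cardinality of minimal cutsets is replaced by a one-page argument.\\

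\noindent
{\it AMS 2010 subject classifications:} primary 60K35, secondary 82B20.

\noindent
{\it Keywords:} First passage percolation, maximal flow, minimal cutset, lattice animals.

\section{Introduction}

The random weights of first passage percolation, a model due to Hammersley and Welsh \cite{HW}, can be read as capacities instead of passage times. This reading goes back to Grimmett and Kesten \cite{GK} in the plane and to Kesten \cite{K87} in dimension three. The quantity of interest is then the largest flow that can cross a big box, or equivalently the smallest capacity of a surface that cuts the box in two. Under moment assumptions it grows like the area of the base of the box \cite{K87,Z18,RT10}, and the ratio in the limit is called the flow constant.

Rossignol and Th\'eret \cite{RT18} removed all moment assumptions from this law of large numbers, allowing even a subcritical density of infinite capacities. They also proved that the flow constant depends continuously on the law of the capacities. These results are Theorems \ref{t:CV} and \ref{t:cont} below. The purpose of this article is to prove them, in the same generality, by a much shorter route. As in \cite{RT18}, we start from the theory of bounded capacities and from classical facts on Bernoulli percolation. No result of \cite{RT18} is used.

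Section \ref{s:def} contains the definitions, the results we quote, the two theorems and a discussion of their proofs. Section \ref{s:comp} is devoted to the comparison inequality. We deduce from it the law of large numbers in Section \ref{s:CV} and the continuity in Section \ref{s:cont}.

\section{Definitions, background and main results}
\label{s:def}

\subsection{Maximal flows through cylinders}

Let $d\geq 2$, let $\EE^d$ be the set of nearest-neighbor edges of $\ZZ^d$, and let $p_c(d)$ be the critical parameter of bond percolation on this graph. Throughout, $A$ is a non-degenerate hyperrectangle, {\em i.e.}, a closed box of dimension $d-1$ in $\RR^d$. We write $\H^{d-1}(A)$ for its area and $\v\in\SS^{d-1}$ for a unit vector normal to it. For $h>0$, set
$$Q\,=\,\cyl(A,h)\,=\,\{x+u\v \,:\, x\in A,\ |u|\leq h\}\,.$$
The {\em top} of $Q$ is the set of vertices of $Q$ that are joined to a vertex outside $Q$ by an edge meeting the face $A+h\v$. The {\em bottom} is defined in the same way with the face $A-h\v$. A {\em crossing} of $Q$ is a path in $Q$ from the bottom to the top. A set $E$ of edges {\em cuts} $Q$ if every crossing uses an edge of $E$. We allow $E$ to stick out of $Q$, and we denote by $E_Q$ the set of its edges with both endpoints in $Q$.

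Given capacities $t:\EE^d\to[0,+\infty]$, put $T_t(E)=\sum_{e\in E}t(e)$. By the max-flow min-cut theorem, the maximal flow between the top and the bottom of $Q$ is
$$\phi_t(A,h)\,=\,\min\{T_t(E_Q)\,:\, E\textrm{ cuts }Q\}\,,$$
and this formula is all we shall use. When the $t(e)$ are i.i.d.\ with law $G$, we also write $\phi_G(A,h)$. Following \cite{RT18}, a function $h:\NN\to\RR^+$ is called {\em mild} if $h(p)/\log p\to+\infty$ and $h(p)/p\to0$.

\subsection{Background}

The first result we quote concerns bounded capacities. It comes from \cite[Sections 3.2--3.4 and Proposition 4.5]{RT10}; see also \cite{T08} for $(iii)$.

\begin{thm}
\label{t:bounded}
Let $G$ be a probability measure on a bounded interval $[0,K]$. There is a function $\nu_G:\SS^{d-1}\to[0,+\infty[$ with the following properties.
\begin{itemize}
\item[$(i)$] If $A$ is normal to $\v$ and $h$ is mild, then $\phi_G(pA,h(p))/\H^{d-1}(pA)\to\nu_G(\v)$ a.s.
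\item[$(ii)$] The homogeneous extension of $\nu_G$ to $\RR^d$ is convex.
\item[$(iii)$] If $G(\{0\})<1-p_c(d)$, then $\nu_G(\v)>0$ for all $\v$.
\end{itemize}
\end{thm}

We also need three standard facts on Bernoulli bond percolation of parameter $q$. Distances and diameters refer to the norm $\|\cdot\|_\infty$ from now on, and $\Lambda(x,r)=\{y\in\ZZ^d:\|y-x\|_\infty\leq r\}$.

\begin{thm}
\label{t:perco}
\begin{itemize}
\item[$(i)$] If $q<p_c(d)$, there is $c>0$ such that, for all $R\geq1$, the cluster of $0$ has more than $R$ vertices with probability at most $e^{-cR}$.
\item[$(ii)$] If $q\leq p_c(d)$, then a.s.\ all the clusters of the percolation restricted to the half-space $\HH=\ZZ^{d-1}\times\NN$ are finite.
\item[$(iii)$] Let $U(x,L)$ be the event that $\Lambda(x,L)$ contains an open path of diameter at least $L$, and that the percolation restricted to $\Lambda(x,4L)$ has only one cluster of diameter at least $L$. If $q>p_c(d)$, there is $c>0$ such that $\PP[U(x,L)]\geq1-e^{-cL}$ for all large $L$.
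\end{itemize}
\end{thm}

For $(i)$ and $(ii)$ see \cite[Theorems 6.75 and 7.35]{Gri}; the second is due to Barsky, Grimmett and Newman. For $(iii)$ see \cite[Theorems 3.1 and 3.2]{Pis} together with \cite{GM} when $d\geq3$, and \cite[Theorems 1 and 9]{CM} when $d=2$; see also \cite[Section 7.4]{Gri}.

\subsection{Main results}

Let $G$ be a probability measure on $[0,+\infty]$ and let $G^K$ be the law of $\min(t(e),K)$ when $t(e)$ has law $G$. Since flows are non-decreasing functions of the capacities, we may define, as in \cite{RT18},
$$\nu_G(\v)\,=\,\lim_{K\to\infty}\nu_{G^K}(\v)\,=\,\sup_K\,\nu_{G^K}(\v)\,.$$

\begin{thm}[Rossignol and Th\'eret]
\label{t:CV}
Assume that $G(\{+\infty\})<p_c(d)$ and let $\v\in\SS^{d-1}$. Then $\nu_G(\v)$ is finite, and it is positive if and only if $G(\{0\})<1-p_c(d)$. If $A$ is a non-degenerate hyperrectangle normal to $\v$ and $h$ is mild, then
$$\lim_{p\to\infty}\frac{\phi_G(pA,h(p))}{\H^{d-1}(pA)}\,=\,\nu_G(\v)\quad\textrm{a.s.}$$
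\end{thm}

\begin{thm}[Rossignol and Th\'eret]
\label{t:cont}
Let $G$ and $G_n$, $n\in\NN$, be probability measures on $[0,+\infty]$, each giving mass less than $p_c(d)$ to $+\infty$. If $G_n$ converges weakly to $G$, then
$$\lim_{n\to\infty}\,\sup_{\v\in\SS^{d-1}}|\nu_{G_n}(\v)-\nu_G(\v)|\,=\,0\,.$$
\end{thm}

Three properties pass at once from bounded laws to all laws. First, $\nu_G$ is non-decreasing in $G$ for the stochastic order. Second, since $\phi_{G^K}\leq\phi_G$, for $A$ and $h$ as above we have
\begin{equation}
\label{e:lower}
\nu_G(\v)\,\leq\,\liminf_{p\to\infty}\frac{\phi_G(pA,h(p))}{\H^{d-1}(pA)}\quad\textrm{a.s.}
\end{equation}
Third, with $\v_0=(0,\dots,0,1)$, convexity and the symmetries of $\ZZ^d$ give
\begin{equation}
\label{e:axis}
\nu_G(\v)\,\leq\,\|\v\|_1\,\nu_G(\v_0)\,\leq\,\sqrt d\,\nu_G(\v_0)\,.
\end{equation}

\subsection{About the proofs}

The proof in \cite{RT18} follows the plan used for the time constant by Cox and Kesten \cite{CK}. It first controls the effect of truncating the capacities, and treats the case $\nu_G=0$ in straight and then in tilted cylinders. It next constructs a subadditive flow in a slab of random height and identifies its limit with $\nu_G$. Continuity is then obtained from above, for laws with a common compact support, and in general, first along rational directions. Two of these steps rest on a delicate theorem of Zhang \cite{Z18}, which bounds the number of edges of a minimal cutset. One of them needs a version of that theorem which is uniform in the law, and which is obtained by going through Zhang's proof. The later Lipschitz estimate of Dembin \cite{D} for Bernoulli capacities also adapts that proof.

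Here, truncation and both halves of the continuity are instances of Proposition \ref{p:comp}, whose constants do not depend on the direction. We take a minimal cutset for one family of capacities and modify it twice.
\begin{itemize}
\item We move each small cluster of edges of positive capacity to the same side of the cut as a nearby large cluster. This costs nothing, and afterwards most of the cut lies close to edges that it pays for. Hence its size is controlled by its capacity.
\item We go around the edges of the cut that are too expensive for the second family. Each detour either costs less than the edge it replaces, or encloses only vertices where a rare local event occurs.
\end{itemize}
Both steps rely on the fact that rare local events occupy a small fraction of every large connected set.

Several ingredients are borrowed. The detours along boundaries of subcritical clusters, and the use of the minimum of two coupled capacities, are taken from \cite{RT18}. Lemma \ref{l:zero} is a shortened form of an argument of Zhang \cite{Z00} and of \cite[Section 3.4]{RT18}. Lemma \ref{l:sparse} is a greedy lattice animal bound, proved by the covering method of Cox, Gandolfi, Griffin and Kesten \cite{CGGK}; versions for dependent weights have been applied to geodesics, for instance in \cite{DHJLS,CNN}. The parity argument in Lemma \ref{l:size} is that of Tim\'ar \cite{Tim}. Local uniqueness is also the percolation input of \cite{Z18}, and sending vertices to a nearby point of the giant cluster is a familiar way to regularize passage times \cite{CT}. We have not seen this last device used to bound the size of a cutset.

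\begin{rem}
The proof of Theorem \ref{t:bounded}$(i)$ given in \cite{RT10} invokes Zhang's theorem, but our argument does not depend on it in this indirect way, except for almost sure convergence in the plane. Indeed, the means converge by subadditivity. The bounded differences inequality then shows that a deviation of order $p^{d-1}$ from the mean has probability at most $2\exp(-c\,p^{d-1}/h(p))$. This is summable when $d\geq3$. When $d=2$ it gives convergence in probability, which suffices for Theorem \ref{t:cont}.
\end{rem}

\subsection{Further notation}

For $S\subset\ZZ^d$, $\partial S$ is the set of edges with exactly one endpoint in $S$. For $E\subset\EE^d$, $V(E)$ is the set of endpoints of the edges of $E$, so that $|E|\leq d\,|V(E)|$. A set of vertices is {\em connected} if it induces a connected subgraph of $\ZZ^d$. Clusters are regarded as sets of vertices. A random set $B\subset\ZZ^d$ is {\em $r$-local} if, for each $x$, the event $\{x\in B\}$ depends only on the variables attached to the edges of $\Lambda(x,r)$.

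\section{Comparison of maximal flows}
\label{s:comp}

In this section we work with families of capacities $t$, $t_n$ and $s_n$ that satisfy the following hypothesis.
\begin{itemize}
\item[(H)] The sequences $(t(e),t_1(e),s_1(e),t_2(e),s_2(e),\dots)$, $e\in\EE^d$, are i.i.d. The law $G$ of $t(e)$ satisfies $G(\{+\infty\})<p_c(d)$ and $G(\{0\})<1-p_c(d)$. Almost surely, $s_n(e)$ is finite, $s_n(e)\leq t(e)$, and both $s_n(e)$ and $t_n(e)$ converge to $t(e)$ in $[0,+\infty]$.
\end{itemize}

\begin{prop}
\label{p:comp}
Assume {\rm(H)} and let $\eps>0$. There exists $n_0$ such that for every $n\geq n_0$, every hyperrectangle $A$ and every mild $h$, a.s.\ for all large $p$,
$$\phi_{t_n}(pA,h(p))\,\leq\,(1+\eps)\,\phi_{s_n}(pA,h(p)/2)+\eps\,\H^{d-1}(pA)\,.$$
\end{prop}

We first state and prove two lemmas. Once $n$, $A$ and $h$ are given, we use the abbreviations
$$Q=\cyl(pA,h(p))\,,\quad Q'=\cyl(pA,h(p)/2)\,,\quad a_p=\H^{d-1}(pA)\,,\quad\phi'=\phi_{s_n}(pA,h(p)/2)\,.$$

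\subsection{Sparse sets}

Say that $B\subset\ZZ^d$ is {\em $\delta$-sparse} if there is $\xi<\infty$ such that, for every finite connected set $\Gamma$ and every $x\in\Gamma$,
$$|\Gamma\cap B|\,\leq\,\delta\,|\Gamma|+\xi\log(2+\|x\|_\infty)\,.$$
We shall apply this only to sets $\Gamma$ that meet $Q$. The last term is then $O(\log p)$, with a constant that may be random but depends neither on $p$ nor on $\Gamma$.

\begin{lem}
\label{l:sparse}
For every $\delta>0$ there exists $r_0(\delta)$ such that the following holds for all integers $r\geq r_0(\delta)$. If $B$ is $r$-local and $\PP[x\in B]\leq r^{-d^2-d}$ for all $x$, then $B$ is a.s.\ $\delta$-sparse.
\end{lem}

\begin{proof}
Let $\ell=r^{d+1}$. For $x\in\ZZ^d$ and $m\geq\ell$, let $\mathcal E(x,m)$ be the event that some connected set $\Gamma\ni x$ with $m$ vertices satisfies $|\Gamma\cap B|>\delta m$.

Going around a spanning tree, we see that such a $\Gamma$ is the range of a walk from $x$ with fewer than $2m$ steps. Record the position of the walk every $\ell$ steps. With $k=\lfloor 2m/\ell\rfloor$, this shows that $\Gamma$ lies in a set of the form
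$$X=\bigcup_{i=0}^k\Lambda(x_i,\ell)\,,\qquad x_0=x\,,\quad x_{i+1}\in\Lambda(x_i,\ell)\,.$$
There are at most $(3\ell)^{2dm/\ell}$ such sets $X$, and each has at most $(k+1)(3\ell)^d\leq3^{d+1}m\ell^{d-1}$ vertices.

If $|X\cap B|>\delta m$, then $X\cap B$ contains $j=\lceil\delta m/(3r)^d\rceil$ vertices that are congruent modulo $2r+1$. Their boxes $\Lambda(\cdot,r)$ are disjoint, so such vertices belong to $B$ independently. Since $\binom Nj\leq(eN/j)^j$ and $\ell^{d-1}r^d=r^{d^2+d-1}$,
$$\PP[\mathcal E(x,m)]\,\leq\,(3\ell)^{2dm/\ell}\left(\frac{e\,3^{d+1}m\ell^{d-1}}{j\,r^{d^2+d}}\right)^{j}\,\leq\,\exp\left(\frac{2d\log(3\ell)}{r^{d+1}}\,m\right)\left(\frac{e\,3^{2d+1}}{\delta r}\right)^{j}\,.$$
Put $c=\delta/(2(3r)^d)$. For $r$ large, the first factor on the right is at most $e^{cm}$ and the second is at most $e^{-j}\leq e^{-2cm}$. Thus $\PP[\mathcal E(x,m)]\leq e^{-cm}$.

This bound is summable over the pairs $(x,m)$ with $m\geq\ell+(d+1)c^{-1}\log(2+\|x\|_\infty)$. By the Borel--Cantelli lemma, there is a.s.\ a finite $\xi$ such that $\mathcal E(x,m)$ fails whenever $m\geq\xi\log(2+\|x\|_\infty)$. For smaller sets $\Gamma$ the required inequality is trivial.
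\end{proof}

\subsection{A cutset of controlled size}

\begin{lem}
\label{l:size}
Assume {\rm(H)}. There exist $M<\infty$ and $n_1$ such that for every $n\geq n_1$, every $A$ and every mild $h$, a.s.\ for all large $p$, there is a finite set $E$ of edges that cuts $Q$, such that $V(E)$ is connected and
$$T_{s_n}(E_Q)\,\leq\,\phi'\,,\qquad|V(E)|\,\leq\,M(\phi'+a_p)\,.$$
\end{lem}

\begin{proof}
Call an edge $e$ {\em open} if $t(e)>0$. This percolation is supercritical, and $s_n$ vanishes on closed edges. Call $e$ {\em weak} if it is open and $s_n(e)<\eta$. Let $B$ be the set of vertices $x$ such that $U(x,L)$ fails or $\Lambda(x,4L)$ contains a weak edge. This set is $4L$-local, and by Theorem \ref{t:perco}$(iii)$, for $L$ large,
$$\limsup_{n\to\infty}\PP[x\in B]\,\leq\,e^{-cL}+d(8L+1)^d\,G(]0,\eta])\,.$$
We fix $L$ large, then $\eta>0$ small, then $n_1$ large, so that Lemma \ref{l:sparse} applies with $r=4L$: for $n\geq n_1$, the set $B$ is a.s.\ $\frac12$-sparse. In the rest of the proof $p$ is large.

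\medskip\noindent
{\em Step 1: a minimal cutset as a boundary.} Let $E_0$ be a set of edges of $Q'$ that cuts $Q'$, with $T_{s_n}(E_0)=\phi'$. Let $S$ consist of
\begin{itemize}
\item the vertices joined to the bottom of $Q'$ by a path in $Q'$ that avoids $E_0$,
\item the vertices of $Q$ that lie below $Q'$,
\item the vertices within distance $2L+1$ of the bottom face $pA-h(p)\v$ of $Q$.
\end{itemize}
The set $S$ contains the bottom of $Q'$, avoids its top, and has no vertex above $Q'$. Inside $Q$, a path can enter or leave $Q'$ only through the top or the bottom of $Q'$. Hence $(\partial S)_Q\subset E_0$. Every other edge of $\partial S$ has an endpoint within distance $2L+1$ of the surface of $Q$. Since $h(p)=o(p)$, there are at most $\beta a_p$ such edges, where $\beta$ depends only on $d$ and $L$. Therefore
\begin{equation}
\label{e:count}
|\{e\in\partial S\,:\,s_n(e)\geq\eta\}|\,\leq\,\phi'/\eta+\beta a_p\,.
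\end{equation}

\noindent
{\em Step 2: moving the small clusters.} An open cluster is {\em large} if its diameter is at least $L$, and {\em small} otherwise. Define $\pi:\ZZ^d\to\ZZ^d$ as follows. On large clusters, $\pi$ is the identity. On a small cluster $C$, $\pi$ is constant. Its value is a vertex of a large cluster within distance $L+1$ of $C$ if there is one, and a vertex of $C$ otherwise. Thus $\|\pi(x)-x\|_\infty\leq2L$ for all $x$. The finite set $S'=\pi^{-1}(S)$ has two properties.
\begin{itemize}
\item[(a)] {\em Every open edge of $\partial S'$ belongs to $\partial S$.} Indeed, its endpoints lie in one cluster, on which $\pi$ is not constant. So this cluster is large, and $\pi$ fixes both endpoints.
\item[(b)] {\em If $x\in V(\partial S')\smallsetminus B$, then $\Lambda(x,4L)$ contains an edge $e\in\partial S$ with $s_n(e)\geq\eta$.} Indeed, let $\langle x,y\rangle\in\partial S'$. Since $U(x,L)$ occurs, $x$ and $y$ are within distance $L+1$ of a large cluster. So $\pi(x)$ and $\pi(y)$ belong to large clusters, and they lie in $\Lambda(x,2L+1)$. Their clusters in the percolation restricted to $\Lambda(x,4L)$ then have diameter at least $L$, hence coincide. This gives an open path in $\Lambda(x,4L)$ from $\pi(x)$ to $\pi(y)$. Exactly one of its ends is in $S$, so it uses an edge of $\partial S$, and this edge is not weak.
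\end{itemize}

\noindent
{\em Step 3: keeping one component.} Let $D^\pm$ be the set of vertices within distance $1$ of the face $pA\pm h(p)\v$. The sets $D^+$ and $D^-$ are connected and contain the top and the bottom of $Q$ respectively. Since $\pi$ moves vertices by at most $2L$, we have $D^-\subset S'$ and $D^+\cap S'=\emptyset$.

Divide the edges of $\partial S'$ into classes, according to the connected component of $V(\partial S')$ that contains their endpoints. A unit square of $\ZZ^d$ contains an even number of edges of $\partial S'$, and they all lie in one class. Unit squares generate all cycles modulo $2$, so every closed walk uses each class an even number of times.

Fix a crossing of $Q$. It uses $\partial S'$ an odd number of times, so it uses some class $E$ an odd number of times. Any other crossing can be joined to the first one into a closed walk by paths in $D^-$ and in $D^+$, and these paths avoid $\partial S'$. So every crossing uses $E$ an odd number of times. Thus $E$ cuts $Q$, and $V(E)$ is connected and meets $Q$.

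\medskip\noindent
{\em Step 4: the two bounds.} By (a), the open edges of $E_Q$ belong to $(\partial S)_Q\subset E_0$. Hence $T_{s_n}(E_Q)\leq\phi'$. By (b), \eqref{e:count} and the sparseness of $B$,
$$|V(E)|\,=\,|V(E)\smallsetminus B|+|V(E)\cap B|\,\leq\,(8L+1)^d\,(\phi'/\eta+\beta a_p)+\tfrac12|V(E)|+O(\log p)\,.$$
Since $\log p=o(a_p)$, the lemma holds with $M=2(8L+1)^d(1/\eta+\beta+1)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:comp}}

Choose $K>0$ and $q$ such that $G([K,+\infty])<q<p_c(d)$. For $n$ large we have $\PP[t_n(e)>K]\leq q$. Let $C(x)$ be the cluster of $x$ in the percolation of the edges with $t_n(e)>K$. These clusters are a.s.\ finite and, with $\kappa=2dK$,
\begin{equation}
\label{e:detour}
T_{t_n}(\partial C(x))\,\leq\,\kappa\,|C(x)|\,.
\end{equation}
Let $M$ be given by Lemma \ref{l:size}, and fix $\delta\in\,]0,1/2]$ such that $(d+2\kappa)M\delta\leq\eps/2$.

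Given an integer $R$, call an edge $e$ {\em faulty} if $s_n(e)<\kappa R$ and $t_n(e)>s_n(e)+\delta$. Almost surely, a given edge is faulty for only finitely many $n$. Indeed, $t_n(e)-s_n(e)\to0$ if $t(e)<+\infty$, and $s_n(e)\to+\infty$ otherwise. Let
$$B'\,=\,\{x\in\ZZ^d\,:\,|C(x)|>R\textrm{ or }\Lambda(x,R)\textrm{ contains a faulty edge}\}\,.$$
This set is $R$-local. By Theorem \ref{t:perco}$(i)$, $\limsup_n\PP[x\in B']\leq e^{-cR}$, where $c$ depends only on $d$ and $q$. We fix $R$ large and then $n_0\geq n_1$ large, so that Lemma \ref{l:sparse} applies: for $n\geq n_0$, the set $B'$ is a.s.\ $\delta$-sparse. None of these choices involves $A$ or $h$.

Let $n\geq n_0$, let $p$ be large, and let $E$ be given by Lemma \ref{l:size}. Put
$$F\,=\,\{e\in E_Q\,:\,t_n(e)>s_n(e)+\delta\}\,.$$
For $e\in F$, let $C_e$ be the cluster $C(x)$ of one endpoint $x$ of $e$, and define
$$E'\,=\,(E_Q\smallsetminus F)\,\cup\,\bigcup_{e\in F}\partial C_e\,.$$
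The edges $e\in F$ are of two kinds.
\begin{itemize}
\item If $|C_e|\leq R$ and $s_n(e)\geq\kappa R$, then $T_{t_n}(\partial C_e)\leq s_n(e)$ by \eqref{e:detour}.
\item Otherwise $|C_e|>R$, or else $|C_e|\leq R$ and $e$ is faulty. In both cases $C_e\subset B'$.
\end{itemize}

A cluster of the second kind is a connected subset of $B'$ that meets $Q$. By sparseness it has $O(\log p)$ vertices. So every $C_e$ has $o(h(p))$ vertices, uniformly in $e$, and none of them can contain a crossing of $Q$. A crossing that uses $e\in F$ visits $C_e$, and therefore uses an edge of $\partial C_e$. This proves that $E'$ cuts $Q$.

Let $W$ be the union of the clusters of the second kind. The set $V(E)\cup W$ is connected and $W\subset B'$. Hence $|W|\leq\delta(|V(E)|+|W|)+O(\log p)$, which gives $|W|\leq2\delta|V(E)|+O(\log p)$. We conclude that
\begin{align*}
\phi_{t_n}(pA,h(p))\,\leq\,T_{t_n}(E')
&\,\leq\,T_{s_n}(E_Q)+\delta|E|+\kappa|W|\\
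&\,\leq\,\phi'+(d+2\kappa)\,\delta\,|V(E)|+O(\log p)\\
&\,\leq\,\phi'+\frac\eps2\,(\phi'+a_p)+O(\log p)\,.
\end{align*}
For $p$ large this is at most $(1+\eps)\phi'+\eps a_p$. \qed

\section{Convergence of the maximal flows}
\label{s:CV}

We now prove Theorem \ref{t:CV}. Let $t$ be i.i.d.\ with law $G$, where $G(\{+\infty\})<p_c(d)$.

\subsection{The case $G(\{0\})<1-p_c(d)$}
\label{s:pos}

Hypothesis (H) holds with $t_n=t$ and $s_n=\min(t,n)$. Let $\eps>0$ and $n\geq n_0$. Since $h/2$ is mild, \eqref{e:lower}, Proposition \ref{p:comp} and Theorem \ref{t:bounded}$(i)$ give, almost surely,
$$\nu_G(\v)\,\leq\,\liminf_{p\to\infty}\frac{\phi_G(pA,h(p))}{\H^{d-1}(pA)}\,\leq\,\limsup_{p\to\infty}\frac{\phi_G(pA,h(p))}{\H^{d-1}(pA)}\,\leq\,(1+\eps)\,\nu_{G^n}(\v)+\eps\,.$$
The right-hand side is finite, so $\nu_G(\v)<+\infty$. It is also at most $(1+\eps)\nu_G(\v)+\eps$, and the convergence follows by letting $\eps$ go to $0$. Finally, $\nu_G(\v)\geq\nu_{G^1}(\v)>0$ by Theorem \ref{t:bounded}$(iii)$.

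\subsection{The case $G(\{0\})\geq1-p_c(d)$}

For $\delta>0$, let $G+\delta$ denote the law of $t(e)+\delta$. It has no atom at $0$, so it falls under the previous case.

\begin{lem}
\label{l:zero}
If $G(\{+\infty\})<p_c(d)$ and $G(\{0\})\geq1-p_c(d)$, then $\sup_{\v}\nu_{G+\delta}(\v)\to0$ as $\delta\to0$.
\end{lem}

\begin{proof}
By \eqref{e:axis} it is enough to consider $\v_0$. Take $A=[0,1]^{d-1}\times\{0\}$ and $h(p)=\lceil\sqrt p\,\rceil$. Fix $K$ with $G(]K,+\infty])<p_c(d)$, and an integer $\ell$. For a vertex $x$ at height $0$, let $C(x)$ be its cluster in $\ZZ^d$ for the edges with $t(e)>K$, and let $O(x)$ be its cluster in $\HH$ for the edges with $t(e)>0$. Put $D(x)=O(x)$ if $|O(x)|\leq\ell$, and $D(x)=C(x)$ otherwise. For the capacities $t+\delta$, the edges of $\HH$ that belong to $\partial D(x)$ have total capacity at most
$$Y(x)\,=\,2d\ell\delta+2d(K+\delta)\,|C(x)|\,\mathbf 1_{\{|O(x)|>\ell\}}\,.$$

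By Theorem \ref{t:perco}$(i)$, with probability tending to $1$ we have $|D(x)|\leq h(p)$ for all $x\in pA\cap\ZZ^d$. Suppose that this holds, and consider a crossing of $\cyl(pA,h(p))$. After its last visit to height $0$, at some vertex $x\in pA$, it stays in $\HH$ and reaches height $h(p)$. So it leaves $D(x)$ through an edge of $\HH$. Hence, with probability tending to $1$,
$$\phi_{G+\delta}(pA,h(p))\,\leq\sum_{x\in pA\cap\ZZ^d}Y(x)\,.$$
The sum has mean $(p+1)^{d-1}\,\EE[Y(0)]$. By \eqref{e:lower} and Markov's inequality, $\nu_{G+\delta}(\v_0)\leq\EE[Y(0)]$. Thus
$$\limsup_{\delta\to0}\nu_{G+\delta}(\v_0)\,\leq\,2dK\,\EE\left[|C(0)|\,\mathbf 1_{\{|O(0)|>\ell\}}\right]\,.$$
By Theorem \ref{t:perco}, $|C(0)|$ is integrable and $O(0)$ is a.s.\ finite. The right-hand side therefore goes to $0$ as $\ell\to\infty$, by dominated convergence.
\end{proof}

Section \ref{s:pos} applied to $G+\delta$, together with \eqref{e:lower}, shows that a.s.
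$$0\,\leq\,\nu_G(\v)\,\leq\,\limsup_{p\to\infty}\frac{\phi_G(pA,h(p))}{\H^{d-1}(pA)}\,\leq\,\nu_{G+\delta}(\v)\,.$$
Letting $\delta$ go to $0$, we find that $\nu_G(\v)=0$ and that the rescaled flow converges a.s.\ to $0$. The proof of Theorem \ref{t:CV} is complete. \qed

\section{Continuity of $G\mapsto\nu_G$}
\label{s:cont}

It remains to prove Theorem \ref{t:cont}. We build i.i.d.\ capacities $t$ and $t_n$, with laws $G$ and $G_n$, by applying the quantile functions of these laws to one uniform variable per edge. Then $t_n(e)\to t(e)$ a.s.\ in $[0,+\infty]$.

Suppose first that $G(\{0\})<1-p_c(d)$. Let $s_n=\min(t,t_n,n)$ and let $F_n$ be its law, which has bounded support. Hypothesis (H) holds, and it still holds if every $t_n$ is replaced by $t$ while $s_n$ is kept. Let $\eps>0$. We apply Proposition \ref{p:comp} in both situations, and use \eqref{e:lower}, Theorem \ref{t:bounded}$(i)$ and monotonicity. For all large $n$ and all $\v$, we obtain that both $\nu_{G_n}(\v)$ and $\nu_G(\v)$ belong to the interval
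$$\big[\,\nu_{F_n}(\v)\,,\ (1+\eps)\,\nu_{F_n}(\v)+\eps\,\big]\,.$$
By \eqref{e:axis}, for all large $n$,
$$\sup_{\v}|\nu_{G_n}(\v)-\nu_G(\v)|\,\leq\,\eps\,\big(1+\sup_{\v}\nu_G(\v)\big)\,\leq\,\eps\,\big(1+\sqrt d\,\nu_G(\v_0)\big)\,.$$
Since $\nu_G(\v_0)$ is finite, this settles the first case.

Suppose now that $G(\{0\})\geq1-p_c(d)$, so that $\nu_G=0$. For $\delta>0$, the laws $G_n+\delta$ converge weakly to $G+\delta$, to which the first case applies. Hence
$$\limsup_{n\to\infty}\,\sup_{\v}\nu_{G_n}(\v)\,\leq\,\lim_{n\to\infty}\,\sup_{\v}\nu_{G_n+\delta}(\v)\,=\,\sup_{\v}\nu_{G+\delta}(\v)\,.$$
By Lemma \ref{l:zero}, the right-hand side goes to $0$ with $\delta$. Theorem \ref{t:cont} is proved. \qed

\end{document}
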